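\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{times}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\enc}{enc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Deterministic Heavy Hitters with Fewer Rows and Faster Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic linear sketch with $O(\epsilon^{-2}\log n)$ rows for $\ell_1$ heavy hitters in the general turnstile model. For any $r$ between $1/\epsilon$ and $1/\epsilon^2$, every coordinate of every $x\in\R^n$ is recovered to within $\epsilon\|x_{-r}\|_1$ in total time $O(\epsilon^{-1}r\poly(\log n))$, where $x_{-r}$ is $x$ without its $r$ largest entries. For $r=1/\epsilon^2$ this improves the theorem of Li and Nakos in both parameters: the factor $\log^*(1/\epsilon)$ disappears from the number of rows, and the exponent of $1/\epsilon$ in the running time drops from $6$ to $3$. For $r=1/\epsilon$ the decoder runs in time nearly linear in the sketch length and the matrix is explicit, which answers two of their questions for that tail. When $\epsilon$ is polynomially small in $n$ and $r=1/\epsilon$, we obtain the optimal $O(\epsilon^{-2})$ rows with almost linear decoding time. We also give an $\ell_1/\ell_1$ scheme with $O(\epsilon^{-2}r\log n)$ rows whose decoding time is almost linear in the sparsity $r$, with no restriction relating $\epsilon$ to $r$.
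\end{abstract}

\section{Introduction}

A long stream of updates defines a vector that is too large to store. The \emph{heavy hitters} problem asks us to name the few large coordinates of this vector and to estimate them. It models the search for large flows in a network, or for the items whose popularity has changed most between two days, and it is a subroutine of many streaming and sparse recovery algorithms. Randomized solutions with optimal space and fast queries are known~\cite{CM05,LNNT}. This paper is about deterministic solutions, which stay correct even when the updates depend on earlier answers.

\medskip
\noindent\textbf{Streaming Models.} A vector $x\in\R^n$ starts at zero and receives updates $x_i\gets x_i+\delta$, with $\delta$ of either sign. This is the \emph{general turnstile model}, in which all our results hold. The \emph{strict turnstile model} adds the promise that $x$ is always nonnegative, so that coordinates cannot cancel when they are summed.

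\medskip
\noindent\textbf{Sketching Algorithms.} A sketching algorithm keeps $\Phi x$ for a matrix $\Phi\in\R^{m\times n}$ and answers a query by decoding it. We require the \emph{for-all} guarantee: one matrix and one deterministic decoder must work for every $x$. The matrix is \emph{explicit} if it can be built deterministically in time $\poly(n)$, and \emph{strongly explicit} if any entry can be computed from scratch in time $\poly(1/\epsilon,\log n)$. Throughout, $\Ot(\cdot)$ hides factors of $\poly(\log n)$.

\subsection{$\ell_\infty/\ell_1$ Sparse Recovery}

Let $x_{-r}$ be $x$ with its $r$ entries of largest magnitude set to zero. We want a sparse vector $\hat x$ with
\begin{equation}\label{eq:linf}
\|x-\hat x\|_\infty\le\epsilon\|x_{-r}\|_1 .
\end{equation}
The customary tail is $r=\lceil1/\epsilon\rceil$, and a larger $r$ gives a stronger guarantee.

Nelson, Nguyen and Woodruff~\cite{NNW} achieved $r=\lceil1/\epsilon^2\rceil$ with $O(\epsilon^{-2}\log n)$ rows, using a decoder that visits all $n$ coordinates. For $\epsilon^{-2}<n/2$, at least $\Omega(\epsilon^{-2})$ rows are needed whatever the tail~\cite{Gan08,NNW}. The standard way to speed up decoding is to test the bits of the index, which costs another factor of $\log n$ in the rows. Li and Nakos~\cite{LN} reduced this overhead to $\log^*(1/\epsilon)$, with decoding time $\Ot(\epsilon^{-6})$. They asked for decoding time $\Ot(\epsilon^{-2})$. They also asked for an explicit matrix with sublinear decoding time and close to $\epsilon^{-2}\log n$ rows, even in the strict model. Cheraghchi and Nakos~\cite{CN} later obtained query time $\Ot(\epsilon^{-2})$ within the space bounds of~\cite{NNW}, but only in the strict model. To our knowledge, the bounds of~\cite{LN} have remained the best in the general model. Our main theorem is the following; Table~\ref{tab} compares it with earlier work.

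\begin{theorem}[$\ell_\infty/\ell_1$]\label{thm:main}
Let $\epsilon\in(0,1)$ and let $r$ be an integer with $1/\epsilon\le r=O(1/\epsilon^2)$. There are a matrix $\Phi\in\{-1,0,1\}^{m\times n}$ with $m=O(\epsilon^{-2}\log n)$ and a deterministic algorithm which, for every $x\in\R^n$, computes from $\Phi x$ an $O(r)$-sparse vector $\hat x$ satisfying~\eqref{eq:linf} in time $\Ot(r/\epsilon)$. The matrix is stored in $O(\epsilon^{-2}\log n)$ words. For $r=\lceil1/\epsilon\rceil$ it is explicit.
\end{theorem}

With $r=\lceil1/\epsilon^2\rceil$ we get the error guarantee of~\cite{LN} with the number of rows of~\cite{NNW}, in time $\Ot(\epsilon^{-3})$.\footnote{Theorem 1 of~\cite{LN} describes its output as $O(1/\epsilon)$-sparse. This should read $O(1/\epsilon^2)$: a vector with $r$ nonzero entries has $x_{-r}=0$ and must be returned exactly.} With $r=\lceil1/\epsilon\rceil$ we answer both questions above, in the general model.

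For the larger tail we do not reach time $\Ot(\epsilon^{-2})$ with a deterministic decoder that sees only $\Phi x$. The remaining factor $1/\epsilon$ can be removed if the algorithm sees the stream, and almost removed if the decoder may toss coins.

\begin{corollary}\label{cor:fast}
Let $\epsilon$ and $r$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] There is a deterministic general turnstile algorithm with guarantee~\eqref{eq:linf} that uses $O(\epsilon^{-2}\log n)+\poly(\log n)$ words in total. Its worst-case update time is $\Ot(1/\epsilon)$ and its worst-case query time is $O(r\log n)$.
\item[(b)] For any constant $\alpha>0$, the matrix in Theorem~\ref{thm:main} can be chosen (non-explicitly) so that it also has a randomized decoder running in time $\Ot(r^{1+\alpha})$. For every $x$, even one that depends on $\Phi$, this decoder achieves~\eqref{eq:linf} with probability at least $1-1/n$ over its own coins.
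\end{enumerate}
\end{corollary}

When $\epsilon$ is polynomially small, we can match the lower bound on the number of rows.

\begin{theorem}[$\ell_\infty/\ell_1$, optimal number of rows]\label{thm:opt}
Fix $c,\alpha>0$, and let $\epsilon\le n^{-c}$ and $r=\lceil1/\epsilon\rceil$. There is a strongly explicit matrix $\Phi$ with $O(\epsilon^{-2})$ rows such that, for every $x\in\R^n$, an $O(r)$-sparse vector satisfying~\eqref{eq:linf} can be computed deterministically from $\Phi x$ in time $O(\epsilon^{-2-\alpha})$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Reference & Model & Tail $r$ & Rows & Time\\ \hline
\cite{NNW} & general & $\epsilon^{-2}$ & $\epsilon^{-2}\log n$ & $\poly(n)$\\
\cite{LN} & general & $\epsilon^{-2}$ & $\epsilon^{-2}\log n\log^*(1/\epsilon)$ & $\epsilon^{-6}$\\
Theorem~\ref{thm:main} & general & $\epsilon^{-2}$ & $\epsilon^{-2}\log n$ & $\epsilon^{-3}$\\ \hline
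\cite{LN}, strongly explicit & strict & $\epsilon^{-1}$ & $\epsilon^{-2}\log^3n/\log^3(1/\epsilon)$ & $\epsilon^{-3}$\\
\cite{CN} & strict & stated for $0$ & $\epsilon^{-2}\min\{\log n,\ \log^2n/\log^2(\epsilon^{-1}\log n)\}$ & $\epsilon^{-2}$\\
Theorem~\ref{thm:main}, explicit & general & $\epsilon^{-1}$ & $\epsilon^{-2}\log n$ & $\epsilon^{-2}$\\
Theorem~\ref{thm:opt}, strongly explicit & general & $\epsilon^{-1}$ & $\epsilon^{-2}$, for $\epsilon\le n^{-c}$ & $\epsilon^{-2-\alpha}$\\ \hline
\end{tabular}
\caption{Deterministic $\ell_\infty/\ell_1$ recovery. Constant factors are omitted from the rows (words of space, for~\cite{CN}), and $\poly(\log n)$ factors from the times.}\label{tab}
\end{table}

\subsection{$\ell_1/\ell_1$ Sparse Recovery}

The $\ell_1/\ell_1$ problem asks for
\begin{equation}\label{eq:l1}
\|x-\hat x\|_1\le(1+\epsilon)\|x_{-r}\|_1 .
\end{equation}
Gilbert, Li, Porat and Strauss~\cite{GLPS} decode in time $r^{1+\alpha}\poly(\epsilon^{-1}\log n)$. Their matrix has $O(\epsilon^{-2}r\log n)$ rows only when $\epsilon$ is at most a fixed positive power of $\log r/\log n$. Li and Nakos~\cite{LN} removed this condition at the price of a running time cubic in $r$. Theorem~\ref{thm:main} needs the advantages of both.

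\begin{theorem}[$\ell_1/\ell_1$]\label{thm:l1}
Fix $\alpha\in(0,1]$. For every integer $r\ge1$ and every $\epsilon\in(0,1]$ there is a matrix $\Phi$ with $O(\epsilon^{-2}r\log n)$ rows, stored in as many words, such that for every $x\in\R^n$ a $4r$-sparse vector satisfying~\eqref{eq:l1} can be computed deterministically from $\Phi x$ in time $r^{1+\alpha}\poly(\epsilon^{-1}\log n)$.
\end{theorem}

\section{Overview of Techniques}

Let $k=\lceil1/\epsilon\rceil$. Like~\cite{LN}, we start from the two-layer hashing of~\cite{PS12,GLPS}. An index receives a short name at each of several positions, and the names are hashed into buckets. The buckets carry a message that points to the names of the same index at neighbouring positions of an expander. In~\cite{LN} all the pointers form one graph on $\Ot(k^2)$ vertices, and clustering it in cubic time costs $k^6$. Each pass may miss some heavy hitters, and the fresh rows used by later passes cost the factor $\log^*k$.

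We instead cut the sketch into $\Theta(k)$ \emph{groups} of $O(k\log n)$ rows, each of which encodes the whole index and is decoded by itself. The names are Reed--Solomon symbols from a field of size only $\Ot(k)$, so a group can be decoded in time $\Ot(k)$ by trying every name. A single group is much too small for a for-all guarantee. Taken together, however, the groups form an incoherent matrix, and therefore \emph{every} heavy hitter is found by most groups. A vote leaves $\Ot(k)$ candidates, each of which is estimated in time $\Ot(k)$. Nothing is missed, so no further rows are needed.

Incoherence comes from concatenating a Reed--Solomon code with independent random inner codes. This idea is due to Thommesen~\cite{Tho83} and was used for group testing by Indyk, Ngo and Rudra~\cite{INR}. Since incoherence concerns only pairs of columns, the method of conditional expectations makes the matrix explicit, as in Porat and Rothschild~\cite{PR}.

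To decode a group we explore a small ball around each name, as in~\cite{GLPS}, and then look for a cluster of mutual pointers, as in Larsen, Nelson, Nguyen and Thorup~\cite{LNNT}. The ball has polylogarithmic size, so any polynomial-time clustering method is fast enough. We use a semidefinite program of the kind familiar from community detection~\cite{GV}, because it has a short analysis. The spectral gap enters that analysis as it does for unique games on expanders~\cite{AKKSTV}, which were applied to list decoding in~\cite{DHKNT}.

The tail guarantee is obtained as in~\cite{NNW,LN}, by first subtracting an $\ell_1/\ell_1$ approximation. We compute it with the halving scheme of~\cite{PS12,GLPS} and the same local decoder. Subtracting $r$ columns with $\Ot(k)$ nonzero entries each is the source of the running time $\Ot(rk)$.

\section{Preliminaries}

Logarithms are binary. Words have $\Theta(\log n)$ bits, and an entry of the sketch counts as one word. We only add, subtract and compare such entries. Hidden constants may depend on $\alpha$ and $c$. If $r>n$ or $1/\epsilon>n$, the identity matrix proves all our theorems, so we assume otherwise. After padding $x$ with zeros we may also assume that $n$ is a power of two and $n\ge4r$.

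We use the Chernoff bound in the following form. If each of $N$ trials succeeds with probability at most $p$ given the earlier outcomes, then for $\theta>p$,
\begin{equation}\label{eq:chernoff}
\Pr[\text{at least $\theta N$ successes}]\le(ep/\theta)^{\theta N}.
\end{equation}

\subsection{Hashing Schemes}

\begin{definition}[hashing scheme]
A hashing scheme with $d$ repetitions consists of maps $\eta_b:[n]\to[B]$ and $\sigma_b:[n]\to\{\pm1\}$ for $b\in[d]$. Its matrix $A$ has one row for each \emph{bucket} $(b,v)\in[d]\times[B]$, and
\[
(Ax)_{b,v}=\sum_{i:\,\eta_b(i)=v}\sigma_b(i)x_i .
\]
Let $\Gamma(S)=\{(b,\eta_b(i)):b\in[d],\,i\in S\}$. The scheme is an \emph{$(\ell,\beta)$-expander} if $|\Gamma(S)|\ge(1-\beta)d|S|$ whenever $|S|\le\ell$. It is \emph{$\kappa$-incoherent} if any two distinct indices share at most $d/\kappa$ buckets.
\end{definition}

A $\kappa$-incoherent scheme is an $(\ell,\ell/\kappa)$-expander for every $\ell$, since $|\Gamma(S)|\ge d|S|-\binom{|S|}{2}d/\kappa$.

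The $b$-th \emph{reading} of $i$ is $\sigma_b(i)(Ax)_{b,\eta_b(i)}$. It differs from $x_i$ by at most
\[
\nu_b(i)=\sum_{j\ne i:\,\eta_b(j)=\eta_b(i)}|x_j| .
\]
Let $\gamma\in(0,1/8)$ be the absolute constant fixed in Lemma~\ref{lem:link} below. We call $i$ \emph{$\tau$-quiet} if $\nu_b(i)>\tau$ for at most $\gamma d$ values of $b$. In that case the median reading of $i$ is within $\tau$ of $x_i$.

\begin{definition}[estimator]
An \emph{estimator of capacity $\Lambda$} for $A$ is a deterministic algorithm that maps $Ax$ to a vector $\tilde x$, given by its nonzero entries, with the following property. For every $\tau>0$ such that
\begin{equation}\label{eq:cap}
\sum_j\min\{1,|x_j|/\tau\}\le\Lambda,
\end{equation}
every $\tau$-quiet index $i$ satisfies $|\tilde x_i-x_i|\le2\tau$. The algorithm is not told $\tau$. We allow $\Lambda=\infty$.
\end{definition}

To build an estimator it suffices to find a list that, for each such $\tau$, contains all $\tau$-quiet $i$ with $|x_i|>2\tau$. We then let $\tilde x_i$ be the median reading for $i$ on the list, and zero for other $i$.

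\subsection{Message Encoding}\label{sec:enc}

Let $Q$ be a power of two and $L=\lceil\log n/\log Q\rceil$. The base-$Q$ digits of $i-1$ define a polynomial $p_i\in\F_Q[X]$ of degree less than $L$. Let $D$ be a power of four with
\begin{equation}\label{eq:D}
2L\le D\le Q,
\end{equation}
and fix distinct $\omega_1,\dots,\omega_D\in\F_Q$. We use three standard tools.
\begin{itemize}
\item The Reed--Solomon codeword $(p_i(\omega_t))_{t\in[D]}$ can be decoded from $D/4$ errors in polynomial time.
\item There is an explicit symmetric stochastic $D\times D$ matrix $P$ with at most $\Delta=O(1)$ nonzero entries per row and $\|P-J/D\|\le1/4$, where $J$ is the all-ones matrix. A constant power of the random walk on the Margulis--Gabber--Galil graph will do~\cite[Section 8]{HLW}. Let $N(t)=\{t':P_{tt'}>0\}$.
\item There is a binary code $\enc$ for messages of $(\Delta+1)\log Q$ bits, of length $\lambda$ with $4\log Q\le\lambda=O(\log Q)$, that is encoded and decoded from $\rho\lambda$ errors in polynomial time~\cite{Spi96}. Here $\rho\in(0,1)$ is an absolute constant.
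\end{itemize}

\begin{definition}[group]
Let $g_t:[n]\to\F_Q$ and $h_{t,u}:\F_Q\to[B]$ be arbitrary maps, for $t\in[D]$ and $u\in[\lambda]$. We call $g_t(i)$ the \emph{name} of $i$ at \emph{position} $t$. The message of $i$ at $t$ is
\[
\mu_t(i)=\bigl(p_i(\omega_t),\ (g_{t'}(i))_{t'\in N(t)}\bigr).
\]
The \emph{group} defined by these maps is the hashing scheme with $D\lambda$ repetitions $(t,u)$, where
\[
\eta_{t,u}(i)=h_{t,u}(g_t(i)),\qquad\sigma_{t,u}(i)=(-1)^{\enc(\mu_t(i))_u}.
\]
\end{definition}

\subsection{Local Decoding}

Let $y$ be any real vector indexed by the buckets of a group. A \emph{node over $t$} is a pair $(t,a)$ with $a\in\F_Q$. To read this node, we take the $\lambda$ entries $y_{(t,u),h_{t,u}(a)}$, replace positive entries by $0$ and the others by $1$, and decode with respect to $\enc$. If decoding fails we use the zero message. The result is a \emph{symbol} in $\F_Q$ and, for each $t'\in N(t)$, a \emph{pointer} to one node over $t'$. Algorithm~\ref{alg:link} uses the pointers to assemble indices.

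\begin{algorithm}[t]
\caption{$\textsc{Link}(y,v_0)$, where $v_0$ is a node called the seed}\label{alg:link}
\begin{algorithmic}[1]
\State $V\gets$ the nodes reachable from $v_0$ along at most $R=\log D+3$ pointers.
\State For $v,v'\in V$ over $t,t'$, let $w_{vv'}=P_{tt'}$ if each points to the other, and $w_{vv'}=0$ otherwise.
\State Among positive semidefinite $X\in\R^{V\times V}$ with nonnegative entries and unit diagonal, find one that maximizes $F(X)=\sum_{v,v'}\bigl(w_{vv'}-\frac1{4D}\bigr)X_{vv'}$ up to an additive $D/100$.
\For{$v\in V$}
\State $W_v\gets\{v':X_{vv'}>1/2\}$.
\State For each $t$, let $c_t$ be the symbol of the node of $W_v$ over $t$ if there is exactly one, and $0$ otherwise.
\State If $(c_t)_t$ is within distance $D/4$ of $(p_i(\omega_t))_t$ for some $i\in[n]$, output $i$.
\EndFor
\end{algorithmic}
\end{algorithm}

We first show that a few bad positions cannot block all short walks.

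\begin{lemma}\label{lem:walk}
Let $\delta=1/4800$, and let $G\subseteq[D]$ have size at least $(1-\delta)D$. There is $I\subseteq G$ with $|I|\ge0.99D$ such that any two elements of $I$ are joined by a walk of length $R=\log D+3$ in the graph of $P$ that stays in $G$.
\end{lemma}

\begin{proof}
Let $P_G$ be the principal submatrix on $G$. Let $\theta$ be its largest eigenvalue and $\psi\ge0$ a corresponding unit eigenvector, extended by zero to $[D]$. The entries of $P_G$ sum to at least $|G|-\delta D$, so $\theta\ge1-2\delta$. By interlacing, the other eigenvalues lie in $[-1/4,1/4]$.

Write $\psi=a\mathbf 1/\sqrt D+\psi'$ with $\psi'\perp\mathbf 1$. Then $\theta=\psi^TP\psi\le1-\frac34\|\psi'\|_2^2$. Hence $\|\psi'\|_2^2\le3\delta$ and $a\ge3/4$. Put $I=\{t:\psi_t\ge1/(2\sqrt D)\}\subseteq G$. Every $t\notin I$ has $|\psi'_t|>1/(4\sqrt D)$, so there are at most $48\delta D=D/100$ such $t$. For $t,t'\in I$,
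\[
(P_G^R)_{tt'}\ge\theta^R\psi_t\psi_{t'}-4^{-R}\ge\frac{2^{-R}}{4D}-4^{-R}>0.\qedhere
\]
\end{proof}

\begin{lemma}[Local decoding]\label{lem:link}
Let $\gamma=\rho\delta/2$. A call to \textsc{Link} takes $\poly(D,\log Q)$ steps, counting an evaluation of some $h_{t,u}$ as one step. If $\sigma_b(i)\,y_{b,\eta_b(i)}>0$ for all but at most $2\gamma D\lambda$ repetitions $b$ of the group, then $\textsc{Link}(y,v_0)$ outputs $i$ for at least one of the $DQ$ seeds $v_0$.
\end{lemma}

\begin{proof}
We have $|V|\le(\Delta+1)^R=\poly(D)$. In terms of the off-diagonal entries, the feasible region in Line 3 is bounded and contains a ball of radius $1/\poly(D)$ around $(\mathrm{Id}+J)/2$. The ellipsoid method therefore finds the required $X$ deterministically in polynomial time~\cite{GLS}. This gives the time bound.

Call $v_t=(t,g_t(i))$ the true node over $t$. Let $G$ be the set of $t$ for which reading $v_t$ yields $\mu_t(i)$. Each $t\notin G$ accounts for more than $\rho\lambda$ exceptional repetitions, so $|G|\ge(1-\delta)D$. Take $I$ from Lemma~\ref{lem:walk}, let $C=\{v_t:t\in I\}$, and choose the seed in $C$. Following pointers along a walk inside $G$ visits only true nodes. Hence $C\subseteq V$, and $w_{v_tv_{t'}}=P_{tt'}$ for $t,t'\in I$.

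All entries of $X$ lie in $[0,1]$. We shall bound
\[
S_{\rm in}=\sum_{v,v'\in C}(1-X_{vv'})\qquad\text{and}\qquad S_{\rm out}=\sum_{v\in C,\,v'\in V\setminus C}X_{vv'} .
\]
A node points to at most one node over each position, so the rows of $w$ sum to at most $1$. Thus
\begin{equation}\label{eq:out}
\sum_{v\in C,\,v'\in V\setminus C}w_{vv'}\le\sum_{t\in I,\,t'\notin I}P_{tt'}\le\frac D{100}.
\end{equation}
Write $X$ as the Gram matrix of unit vectors. For $t\in I$ let $\xi_t$ be the vector of $v_t$, and for $t\notin I$ let $\xi_t$ be the vector of the seed. Since $\mathrm{Id}-P\succeq\frac34(\mathrm{Id}-J/D)$,
\[
\sum_{t,t'\in[D]}P_{tt'}(1-\langle\xi_t,\xi_{t'}\rangle)\ge\frac3{4D}\sum_{t,t'\in[D]}(1-\langle\xi_t,\xi_{t'}\rangle)\ge\frac{3S_{\rm in}}{4D}.
\]
Pairs outside $I\times I$ contribute at most $2D/100$ to the left side. Therefore
\begin{equation}\label{eq:in}
\sum_{v,v'\in C}w_{vv'}(1-X_{vv'})\ge\frac{3S_{\rm in}}{4D}-\frac{2D}{100}.
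\end{equation}

Let $X'$ be the block diagonal matrix that is all ones on $C\times C$ and agrees with $X$ on $(V\setminus C)\times(V\setminus C)$. It is feasible. By~\eqref{eq:out} and~\eqref{eq:in},
\begin{align*}
\frac D{100}\ge F(X')-F(X)
&=\sum_{v,v'\in C}w_{vv'}(1-X_{vv'})-\frac{S_{\rm in}}{4D}-2\sum_{v\in C,\,v'\in V\setminus C}w_{vv'}X_{vv'}+\frac{S_{\rm out}}{2D}\\
&\ge\frac{S_{\rm in}+S_{\rm out}}{2D}-\frac{4D}{100}.
\end{align*}
So $S_{\rm in}+S_{\rm out}\le D^2/10$. As $|C|\ge0.99D$, for some $v\in C$ the row $X_{v,\cdot}$ is within $\ell_1$ distance $D/9$ of the indicator vector of $C$. For this $v$ we have $|W_v\triangle C|\le2D/9$. If $t\in I$ and no node over $t$ lies in $W_v\triangle C$, then $c_t=p_i(\omega_t)$. The word $(c_t)_t$ thus has at most $2D/9+D/100<D/4$ errors, and $i$ is output.
\end{proof}

\section{An Almost Linear Time $\ell_1/\ell_1$ Algorithm}\label{sec:l1}

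We begin by showing that any expander with an estimator halves the number of large coordinates. The statement is a scale-free form of the weak systems of~\cite{PS12,GLPS}, and the division of the tail into blocks follows~\cite{BGIKS}.

\begin{lemma}[Weak system]\label{lem:weak}
Let $1\le s\le n/2$ and $\epsilon\in(0,1]$. Let $A$ be a $(3s,\gamma\epsilon/80)$-expander with an estimator of capacity at least $9s/\epsilon$. Given $Ax$, let $z$ consist of the $2s$ entries of $\tilde x$ of largest magnitude. Then
\[
\|(x-z)_{-\lfloor s/2\rfloor}\|_1\le(1+\epsilon)\|x_{-s}\|_1 .
\]
\end{lemma}

\begin{proof}
Fix any $T>\|x_{-s}\|_1$, and put $\tau=\epsilon T/(8s)$ and $\beta=\gamma\epsilon/80$. The sum in~\eqref{eq:cap} is at most $s+T/\tau\le9s/\epsilon$, so the estimator is accurate to $2\tau$ on $\tau$-quiet indices. Let $E$ be the set of the other indices. We claim that $|E|\le\lfloor s/2\rfloor$.

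If not, choose $U\subseteq E$ of size $\lceil s/2\rceil$. More than $\gamma ds/2$ pairs $(i,b)\in U\times[d]$ have $\nu_b(i)>\tau$. Let $U'$ be the union of $U$ and the $2s$ largest coordinates of $x$. By expansion $d|U'|-|\Gamma(U')|\le3\beta ds$. So for at most $6\beta ds$ pairs $(i,b)\in U'\times[d]$ does the bucket contain a second element of $U'$.

Sort the indices outside $U'$ by decreasing magnitude and cut them into consecutive blocks $S_1,S_2,\dots$ of size $s$, the last possibly smaller. By the expansion of $U\cup S_l$, at most $2\beta ds$ pairs in $S_l\times[d]$ land in $\Gamma(U)$. Entries in $S_1$ have magnitude at most $T/s$, and entries in $S_{l+1}$ have magnitude at most $\|x_{S_l}\|_1/s$. These bounds sum to at most $2T/s$. Hence the indices outside $U'$ put total absolute mass at most $4\beta dT$ into $\Gamma(U)$, and at most $4\beta dT/\tau=32\beta ds/\epsilon$ of these buckets receive more than $\tau$ from them. In all, at most $38\beta ds/\epsilon<\gamma ds/2$ pairs in $U\times[d]$ have $\nu_b(i)>\tau$. This contradiction proves the claim.

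Let $H$ be the set of the $s$ largest coordinates of $x$, and $Z$ the set of the $2s$ retained indices. Since $|Z\setminus(H\cup E)|\ge s-|Z\cap H|=|H\setminus Z|$, we can match the indices $i\in H\setminus(Z\cup E)$ to distinct indices $j\in Z\setminus(H\cup E)$. For a matched pair $|\tilde x_i|\le|\tilde x_j|$, so $|x_i|\le|x_j|+4\tau$. Summing separately over $Z$, over $H\setminus Z$ and over the rest,
\[
\sum_{i\notin E}|x_i-z_i|\le4s\tau+\Bigl(4s\tau+\sum_{j\in Z\setminus H}|x_j|\Bigr)+\sum_{j\notin Z\cup H}|x_j|\le(1+\epsilon)T .
\]
The vector $z$ does not depend on $T$, so we may let $T$ decrease to $\|x_{-s}\|_1$.
\end{proof}

Next we show that a single group, with random maps, is a suitable expander. The parameters are essentially those of~\cite{GLPS}.

\begin{lemma}\label{lem:exp}
Fix $\alpha\in(0,1]$. Let $\ell\ge1$ be an integer and $\beta\in(0,1)$, with $\ell/\beta\le\poly(n)$. There is an $(\ell,\beta)$-expander $A$ with $O(\ell\beta^{-2}\log n)$ rows, stored in as many words, which has an estimator of infinite capacity. The $\ell$ largest entries of $\tilde x$ can be found in time $\ell^{1+\alpha}\poly(\beta^{-1}\log n)$, and $A$ can be applied to an $\ell$-sparse vector in time $\ell\poly(\beta^{-1}\log n)$. Both operations use $O(\ell\log n)+\poly(\beta^{-1}\log n)$ additional words.
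\end{lemma}

\begin{proof}
Let $Q$ and $B$ be the least powers of two, and $D$ the least power of four, with
\[
Q\ge\Bigl(\frac{48\,\ell\log n}{\alpha\beta}\Bigr)^{1+\alpha},\qquad B\ge\frac{4e\ell}{\beta},\qquad D\ge\frac{12L}{\alpha\beta}.
\]
Then~\eqref{eq:D} holds. Since $\log Q=O(\log n)$, we have $d=D\lambda=O(\beta^{-1}\log n)$, and the number of rows $dB$ is as claimed. Choose all the maps $g_t$ and $h_{t,u}$ independently. Each is a random polynomial of degree less than $\ell$ over a large enough binary field of size $\poly(n)$, with its output truncated. Each map is then $\ell$-wise independent, and together they occupy $O(d\ell)$ words.

\smallskip\noindent\textbf{Expansion.} Fix $S$ of size $j\le\ell$, and reveal the $Dj$ names of its elements one by one. Each repeats an earlier name at the same position with probability at most $\ell/Q$. By~\eqref{eq:chernoff}, the probability of $\beta Dj/2$ or more repeats is at most
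\[
\Bigl(\frac{2e\ell}{\beta Q}\Bigr)^{\beta Dj/2}\le Q^{-\alpha\beta Dj/4}\le n^{-3j}.
\]
Now fix the names, and reveal $h_{t,u}$ on the distinct names in $g_t(S)$ for every $(t,u)$. There are at most $dj$ trials, and each repeats an earlier bucket with probability at most $\ell/B$. The probability of $\beta dj/2$ or more repeats is at most $2^{-\beta dj/2}\le n^{-3j}$. If neither event occurs, then $|\Gamma(S)|\ge dj-\lambda\beta Dj/2-\beta dj/2=(1-\beta)dj$. As $\sum_{j\ge1}2n^{j}n^{-3j}<1$, some choice of the maps works for all $S$.

\smallskip\noindent\textbf{Estimator.} Run \textsc{Link} on $Ax$ and on $-Ax$ from every seed. If $i$ is $\tau$-quiet and $|x_i|>2\tau$, all but $\gamma d$ of its readings have the sign of $x_i$. By Lemma~\ref{lem:link} it is listed.

\smallskip\noindent\textbf{Time and space.} Call one run of \textsc{Link}, together with the computation of the median readings of its outputs, a task. A task takes at most $\Pi=\poly(\beta^{-1}\log n)$ steps if hash evaluations have unit cost. Run the $2DQ$ tasks in lockstep, in batches of $\max\{1,\lfloor\ell/\Pi\rfloor\}$. After each step, serve the pending evaluations by one multipoint evaluation per map, which takes $\Ot(\ell)$ time and $O(\ell\log n)$ words~\cite[Chapter 10]{GG}. There are $O(DQ\Pi/\ell)$ batches, each costing $\ell\poly(\beta^{-1}\log n)$, so the total time is $Q\poly(\beta^{-1}\log n)$. After each batch keep only the $\ell$ distinct indices with the largest estimates so far. This gives the space bound. To apply $A$ to a sparse vector, treat each of its columns as a task.
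\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
For $0\le j\le\lfloor\log r\rfloor$ put
\begin{equation}\label{eq:schedule}
s_j=\lfloor r/2^j\rfloor,\qquad\epsilon_j=\frac{\epsilon}{4(j+1)^2}.
\end{equation}
Let $A_j$ be given by Lemma~\ref{lem:exp} with $\ell=3s_j$ and $\beta=\gamma\epsilon_j/80$, and let $\Phi$ be the stack of the $A_j$. The number of rows, and the storage, is $O(\epsilon^{-2}r\log n)\sum_j(j+1)^42^{-j}=O(\epsilon^{-2}r\log n)$.

Start with $\hat x=0$. In round $j$, form $A_j(x-\hat x)$ by linearity, apply Lemma~\ref{lem:weak} with $s_j$ and $\epsilon_j$, and add its output to $\hat x$. We have $\lfloor s_j/2\rfloor=s_{j+1}$, and the last round has $s_j=1$. So at the end
\[
\|x-\hat x\|_1\le\prod_j(1+\epsilon_j)\,\|x_{-r}\|_1\le e^{\epsilon/2}\|x_{-r}\|_1\le(1+\epsilon)\|x_{-r}\|_1 .
\]
The output has at most $\sum_j2s_j\le4r$ nonzero entries. The time bound follows from Lemma~\ref{lem:exp}, since $1/\epsilon_j=O(\epsilon^{-1}\log^2n)$.
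\end{proof}

We record that for $\epsilon=1$ this matrix can be applied to an $O(r)$-sparse vector in time $\Ot(r)$. Both this operation and the decoder use $O(r\log n)+\poly(\log n)$ words.

\section{A Fast $\ell_\infty/\ell_1$ Algorithm}

The next lemma is the main step. It gives an incoherent matrix with as few rows as a random code provides, together with an estimator that runs in nearly linear time.

\begin{lemma}[Decodable incoherent matrix]\label{lem:inc}
For every integer $1\le\kappa\le\poly(n)$ there is an explicit $\kappa$-incoherent scheme with $O(\kappa^2\log n)$ rows, stored in as many words. Any column can be computed in time $\Ot(\kappa)$. The scheme has an estimator of infinite capacity that runs in time $\Ot(\kappa^2)$ and uses $\Ot(\kappa)$ additional words.
\end{lemma}

\begin{proof}
Let $Q\ge2$ be the least power of two with $Q\ge8\kappa\lceil\log n/\log Q\rceil=8\kappa L$. By minimality, $Q\log Q=O(\kappa\log n)$. Let $D$ be the least power of four with $D\ge2L$. Then $\kappa D\le Q$, so~\eqref{eq:D} holds and we can fix distinct points $\zeta_{q,t}\in\F_Q$ for $q\in[\kappa]$ and $t\in[D]$.

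The scheme is a stack of $\kappa$ groups with $B=8\kappa$. In group $q$, the name of $i$ at position $t$ is $p_i(\zeta_{q,t})$. Each group has its own maps $h_{t,u}$, which are stored as tables and chosen below. There are $d=\kappa D\lambda$ repetitions in all, and
\[
8\log n\le D\lambda=O(\log n).
\]
So there are $dB=O(\kappa^2\log n)$ rows. The tables take $O(dQ\log B)=O(dQ\log Q)=O(\kappa^2\log^2n)$ bits, which is $O(\kappa^2\log n)$ words. The part of a column that lies in one group is computed in time $\poly(\log n)$.

\smallskip\noindent\textbf{Incoherence.} Let $i\ne j$. The polynomials $p_i$ and $p_j$ agree at fewer than $L$ points, so the names of $i$ and $j$ coincide in at most $L\lambda\le d/(2\kappa)$ repetitions. Let $Y_{ij}$ count the other repetitions in which they share a bucket. If all table entries are independent and uniform, these collisions are independent and have probability $1/B$. Thus
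\[
\mathbb E\sum_{i<j}2^{Y_{ij}}\le n^2\Bigl(1+\frac1{8\kappa}\Bigr)^d\le2^{2\log n+d/(4\kappa)}\le2^{d/(2\kappa)}.
\]
Fix the table entries one at a time, each time choosing a value that does not increase the conditional expectation of this sum. The conditional expectation of $2^{Y_{ij}}$ is a product of one factor per repetition, equal to $1$, $2$ or $1+1/B$. The procedure therefore takes time $\poly(n)$. At its end every $Y_{ij}$ is at most $d/(2\kappa)$, so the scheme is $\kappa$-incoherent.

\smallskip\noindent\textbf{Estimator.} For each group $q$, run \textsc{Link} from every seed on the corresponding parts of $Ax$ and of $-Ax$. Let $\mathcal L_q$ be the set of outputs. As $D=O(\log n)$ and $Q=\Ot(\kappa)$, this takes time $\Ot(\kappa)$ per group, and $|\mathcal L_q|\le K$ for some $K=\Ot(\kappa)$.

Let $i$ be $\tau$-quiet with $|x_i|>2\tau$. At most $\gamma\kappa D\lambda$ of its readings fail to have the sign of $x_i$. So fewer than $\kappa/2$ groups contain more than $2\gamma D\lambda$ such readings. By Lemma~\ref{lem:link}, $i$ belongs to more than $\kappa/2$ of the sets $\mathcal L_q$.

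Feed the sets one after another to the Misra--Gries algorithm~\cite{MG} with $2K$ counters. It retains every item that makes up more than a $1/(2K)$ fraction of its input. The input has length at most $\kappa K$, so $i$ is retained. Finally, compute the median readings of the at most $2K$ retained indices, in time $\Ot(\kappa)$ each.
\end{proof}

\subsection{Getting the Final Result}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\lceil1/\epsilon\rceil\le r$ and $\kappa=\lceil2160k/\gamma\rceil$. Let $A$ be the matrix of Lemma~\ref{lem:inc}. Let $A'$ be the matrix of Theorem~\ref{thm:l1} with sparsity $r$, error parameter $1$ and any fixed $\alpha\le1/2$. The stack $\Phi$ of $A$ and $A'$ has $O((k^2+r)\log n)=O(\epsilon^{-2}\log n)$ rows. The decoder has three steps.
\begin{enumerate}
\item From $A'x$ compute a $4r$-sparse $z$ such that $x'=x-z$ satisfies $\|x'\|_1\le2\|x_{-r}\|_1$.
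\item Compute $Ax'=Ax-Az$ and run the estimator of $A$ on it, obtaining $\tilde x$.
\item Let $z'$ consist of the $4k$ entries of $\tilde x$ of largest magnitude. Output $\hat x=z+z'$.
\end{enumerate}

Fix any $T>\|x'\|_1$ and put $\tau=T/(\gamma\kappa)$. For the vector $x'$, incoherence gives
\begin{equation}\label{eq:noise}
\sum_b\nu_b(i)\le\frac d\kappa\|x'\|_1\qquad\text{for every }i .
\end{equation}
The right side is less than $\gamma d\tau$, so every index is $\tau$-quiet. The sum in~\eqref{eq:cap} is at most $\gamma\kappa$. Hence $\|\tilde x-x'\|_\infty\le2\tau$.

Some index $j$ among the $4k$ retained in Step 3 has $|x'_j|\le T/(4k)$. Every index $i$ that is not retained therefore has
\[
|x'_i|\le|\tilde x_j|+2\tau\le\frac T{4k}+4\tau\le\frac T{2k}.
\]
On retained indices the error is at most $2\tau\le T/(2k)$. Letting $T$ decrease to $\|x'\|_1$ gives
\[
\|x-\hat x\|_\infty=\|x'-z'\|_\infty\le\frac{\|x'\|_1}{2k}\le\epsilon\|x_{-r}\|_1 .
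\]

\noindent\textbf{Running time.} Step 1 takes time $\Ot(r^{3/2})$. Computing $Az$ takes $\Ot(rk)$, and the rest takes $\Ot(k^2)$. Since $k\le r=O(k^2)$, the total is $\Ot(rk)$.

\smallskip\noindent\textbf{Storage space.} Both matrices fit in $O(\epsilon^{-2}\log n)$ words. The decoder needs $O(\epsilon^{-2}\log n)+\poly(\log n)$ words, because $\Ot(\kappa)\le\kappa^2+\poly(\log n)$.

\smallskip\noindent\textbf{Explicitness.} For $r=k$ we can omit $A'$. The schedule~\eqref{eq:schedule} with error parameter $1$ has $s_j/\epsilon_j\le4k(j+1)^22^{-j}\le9k$. Thus $3s_j/\kappa\le\gamma\epsilon_j/80$ and $9s_j/\epsilon_j\le\kappa$, and the $\kappa$-incoherent matrix $A$ satisfies the hypothesis of Lemma~\ref{lem:weak} in every round. That lemma holds for all input vectors, so we may take $A_j=A$ for all $j$ in the proof of Theorem~\ref{thm:l1}. This carries out Step 1 in $O(\log n)$ rounds of time $\Ot(k^2)$, and $\Phi=A$ is explicit.
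\end{proof}

Note that the proof needs only capacity $\kappa$ from the estimator of $A$.

\subsection{Faster Queries}

\begin{proof}[Proof of Corollary~\ref{cor:fast}]
(a) We use global rebuilding~\cite{Ove}. Take $\Phi$ from Theorem~\ref{thm:main} with tail $3r$. Divide the stream into epochs of $r$ updates, and let $x^{(j)}$ be the vector after epoch $j$, with $x^{(-1)}=x^{(0)}=0$. Arriving updates are put in a buffer. During epoch $j+1$ we add the updates of epoch $j$ to the sketch and decode a copy of $\Phi x^{(j)}$, obtaining $\hat x^{(j)}$. This work takes time $\Ot(r/\epsilon)$, and we spread it evenly over the $r$ updates. The space bound is that of the decoder, plus $O(r)$ words.

At any moment of epoch $j+1$ we hold $\hat x^{(j-1)}$ (initially zero) and the at most $2r$ updates that make up $x-x^{(j-1)}$. A query merges them by sorting and returns $\hat x=\hat x^{(j-1)}+(x-x^{(j-1)})$. Since $x$ and $x^{(j-1)}$ differ in at most $2r$ coordinates,
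\[
\|x-\hat x\|_\infty=\|x^{(j-1)}-\hat x^{(j-1)}\|_\infty\le\epsilon\|(x^{(j-1)})_{-3r}\|_1\le\epsilon\|x_{-r}\|_1 .
\]

(b) We may assume $\alpha\le1/2$. Use the stack of $A$ and $A'$, and perform Step 1 in time $\Ot(r^{1+\alpha})$. In Step 2, sample $O(\log n)$ groups independently and uniformly. Compute $Ax'$ and the sets $\mathcal L_q$ only for these groups. For $i$ in the union of these sets, let $\tilde x_i$ be the median, over the sampled groups, of the median reading of $i$ in the group. Set $\tilde x_i=0$ for other $i$. This takes time $\Ot(r+\kappa)=\Ot(r)$.

Put $\tau=10\|x'\|_1/(\gamma\kappa)$. Call a group bad for $i$ if $\nu_b(i)>\tau$ in more than $\gamma D\lambda$ of its repetitions. By~\eqref{eq:noise}, at most a tenth of the groups are bad for $i$. By~\eqref{eq:chernoff} and a union bound, with probability at least $1-1/n$ every $i$ has fewer than half of the samples bad. In that case every $i$ with $|x'_i|>\tau$ is listed, and $\|\tilde x-x'\|_\infty\le\tau$. As before, the error after Step 3 is at most $\|x'\|_1/(4k)+2\tau\le\|x'\|_1/(2k)\le\epsilon\|x_{-r}\|_1$.
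\end{proof}

\section{Polynomially Small $\epsilon$}

With only $O(\epsilon^{-2})$ rows there is no room for pointers. We replace the Reed--Solomon matrix of~\cite{NNW} by a combination of two Reed--Solomon codes, one of them short enough to be list decoded many times. We use the theorem of Guruswami and Sudan~\cite{GS}: given $N$ points of $\F_M^2$, all polynomials of degree at most $L$ whose graphs contain more than $\sqrt{LN}$ of the points can be listed deterministically in time $\poly(M)$.

\begin{lemma}\label{lem:rs}
Fix $c,\alpha>0$. For $n^c\le\kappa\le\poly(n)$ there is a strongly explicit $\kappa$-incoherent scheme with $O(\kappa^2)$ rows, whose columns can be computed in time $\Ot(\kappa)$. It has an estimator of capacity $\kappa$ that runs in time $O(\kappa^{2+\alpha})$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,c/2]$ be a small constant, and in this proof put $L=\lceil1/\theta\rceil$. Let $M$ and $Q$ be the least powers of two with
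\[
M\ge\max\{n^\theta,128L\},\qquad Q\ge\max\{M,128L^2\kappa/M\}.
\]
Then $128L^2\kappa\le QM=O(\kappa)$. The digits of $i-1$ in bases $Q$ and $M$ define polynomials $p_i\in\F_Q[X]$ and $p'_i\in\F_M[X]$ of degree less than $L$. The repetitions are the pairs $(t,u)\in\F_Q\times\F_M$. All signs are $+1$, and
\[
\eta_{t,u}(i)=(p_i(t),p'_i(u)).
\]
Thus $d=B=QM$, and there are $O(\kappa^2)$ rows. Two distinct indices share fewer than $L^2\le d/\kappa$ buckets.

For $(t,a)\in\F_Q^2$, the \emph{panel} $(t,a)$ consists of the $M^2$ buckets $((t,u),(a,v))$, viewed as points $(u,v)\in\F_M^2$. In each panel, mark the $N=\lfloor M^2/(8L)\rfloor\ge M^2/(16L)$ points where $Ax$ has the largest magnitude. Report every $i$ such that the graph of $p'_i$ contains at least $M/2$ marked points. This takes time $\poly(M)$, since $M/2>\sqrt{LN}$. Our list consists of the indices reported by at least $Q/2$ panels.

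Suppose that~\eqref{eq:cap} holds with $\Lambda=\kappa$, and let $i$ be $\tau$-quiet with $|x_i|>2\tau$. Call a bucket large if its entry of $Ax$ exceeds $\tau$ in magnitude. The numbers $\min\{1,|x_j|/\tau\}$, over the indices $j$ in a large bucket, sum to at least $1$. An index $j$ occupies $M$ buckets of the panel $(t,p_i(t))$ if $p_j(t)=p_i(t)$, and none otherwise. For $j\ne i$ the equality holds for fewer than $L$ values of $t$. So the $Q$ panels $(t,p_i(t))$ contain at most $M(Q+L\kappa)$ large buckets in total. The number of these panels with more than $N$ large buckets is at most
\[
\frac{M(Q+L\kappa)}N\le\frac{16LQ}M+\frac{16L^2\kappa}M\le\frac Q4 .
\]
Also, at most $2\gamma Q\le Q/4$ values of $t$ have $\nu_{t,u}(i)>\tau$ for more than $M/2$ values of $u$. For each of the at least $Q/2$ remaining $t$, at least $M/2$ buckets of $i$ in the panel $(t,p_i(t))$ are large, and all large buckets of that panel are marked. Hence $i$ is listed.

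The panels make $Q^2\poly(M)$ reports, so the list has length $Q\poly(M)$. Each median costs $\Ot(QM)$. The total time is $\Ot(\kappa^2M^{C})$ for an absolute constant $C$. Since $M=O(\kappa^{\theta/c})$, this is $O(\kappa^{2+\alpha})$ when $\theta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Run the explicit algorithm of Section~\ref{sec:final} with the matrix of Lemma~\ref{lem:rs}, taken with exponent $\alpha/2$, in place of $A$. Its estimator has capacity $\kappa$, which suffices there. The algorithm calls the estimator $O(\log n)$ times and computes $O(k)$ columns. Since $\kappa=O(1/\epsilon)$ and $\log n=O(\log(1/\epsilon))$, the time is $O(\epsilon^{-2-\alpha})$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that in the general turnstile model, $O(\epsilon^{-2}\log n)$ rows suffice for deterministic heavy hitters with fast decoding. For the tail $\lceil1/\epsilon\rceil$, the matrix is explicit and the decoder takes nearly linear time.

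Three questions remain for the tail $\lceil1/\epsilon^2\rceil$. The first is whether $\Phi x$ can be decoded deterministically in time $\Ot(\epsilon^{-2})$. The only step of our decoder that needs more than $\Ot(\epsilon^{-2-\alpha})$ time is the product of an incoherent matrix with an $O(\epsilon^{-2})$-sparse vector. The second is to make the matrix explicit; in our approach only Lemma~\ref{lem:exp} stands in the way. The third is the optimal number of rows. For $\epsilon\ge n^{-0.49}$ the lower bound of~\cite{NNW} is $\Omega(\epsilon^{-2}\log n/\log(1/\epsilon))$, which leaves a gap of $\log(1/\epsilon)$ even when decoding time is ignored.

\end{document}
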